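\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Sharp constants for the noncommutative Mazur maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricard proved that the Mazur map $M_{p,q}$ between noncommutative $L_p$-spaces is $\min\{p/q,1\}$-H\"older on balls. For $1\le p<q$ we show that the best H\"older constant equals the commutative one, $2^{1-p/q}$, whenever $\frac1{2p}+\frac1q\le1$. This includes all $q\ge2$ and all $p\ge3/2$. The commutative constant fails for $p=1<q<2$, and the optimal constant valid for all $1\le p<q$ is $2$. The main step is a majorization theorem which extends an inequality of Joci\'c from powers $\theta\le1/2$ to all powers $\theta<1$. For $p>q\ge1$ the best Lipschitz constant is $p/q$ if $q\le2\le p$ or $p\ge3q$, and is at most $3$ otherwise.
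\end{abstract}

\maketitle

\section{Introduction}

For an operator with polar decomposition $x=u|x|$ and $\alpha>0$, put $x\sg{\alpha}=u|x|^\alpha$. For real $t$ this is $\sgn(t)|t|^\alpha$. The Mazur map of a von Neumann algebra $\M$ is
\[
M_{p,q}:L_p(\M)\to L_q(\M),\qquad M_{p,q}(x)=x\sg{p/q}.
\]
Let $H(p,q)$ and $L(p,q)$ be the least constants such that, for all $\M$ and all $x,y\in L_p(\M)$,
\begin{align}
\|M_{p,q}(x)-M_{p,q}(y)\|_q&\le H(p,q)\,\|x-y\|_p^{p/q} &&(p<q),\label{H}\\
\|M_{p,q}(x)-M_{p,q}(y)\|_q&\le L(p,q)\max\{\|x\|_p,\|y\|_p\}^{p/q-1}\|x-y\|_p &&(p>q).\label{L}
\end{align}
By homogeneity these are the best H\"older and Lipschitz constants on the unit ball. Taking scalars $x=1,\ y=-1$, respectively $x=1,\ y\to1$, gives
\begin{equation}\label{lower}
H(p,q)\ge2^{1-p/q},\qquad L(p,q)\ge p/q .
\end{equation}
For $p,q\ge1$ these lower bounds are the optimal constants for commutative algebras; see for instance \cite{CHX}.

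\subsection*{Previous results}
Ricard \cite{R1} proved that $H$ and $L$ are finite for $1\le p,q<\infty$. He later extended this to all $0<p,q<\infty$ \cite{R2,R3}. The optimal exponents are therefore known, and the remaining problem concerns the constants. The argument of \cite{R1} gives $L(p,q)\le Cp/q$ with an unspecified absolute $C$. Its bound for $H(p,q)$ tends to infinity as $p<q\to1$, and Ricard suggests that an absolute constant may suffice. For $q=2$, the bound $H(p,2)\le2$ is recorded and used in \cite[(6.8)]{GJXZ}.

Sharp results were available in the following cases.
\begin{itemize}
\item For positive $x,y$ and $q\ge1$, \eqref{H} holds with constant $1$ (Birman--Koplienko--Solomyak \cite{BKS}, Ando \cite{Ando}).
\item Extending work with Kittaneh \cite{JK}, Joci\'c \cite{J} proved that for selfadjoint $a,b$ and every unitarily invariant norm,
\begin{equation}\label{jocic}
|||\,|a-b|^\alpha|||\le2^{\alpha-1}|||a\sg\alpha-b\sg\alpha|||\qquad(\alpha\ge2).
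\end{equation}
For Schatten classes this gives the constant $2^{1-p/q}$ when $q\ge2p\ge2$.
\item On the curve $1/p+1/q=1$ the Mazur map is a duality map. There the same constant for Schatten classes can be deduced from Hein\"avaara's isometric embedding of their real planes into commutative $L_p$-spaces \cite{Hei}.
\end{itemize}

\subsection*{New results}

\begin{mainthm}\label{A}
Let $1\le p<q<\infty$.
\begin{enumerate}
\item[(i)] If $\frac1{2p}+\frac1q\le1$, in particular if $q\ge2$ or $p\ge\frac32$, then
\[
H(p,q)=2^{1-p/q}.
\]
\item[(ii)] In all cases $H(p,q)\le\min\{\frac qp,\ \frac65\,2^{1-p/q}\}$. Moreover $\sup_{1\le p<q}H(p,q)=2$.
\item[(iii)] We have $H(p,q)>2^{1-p/q}$ if $p=1<q<2$, and also if $p\le\frac54$ and $q$ is close enough to $p$.
\end{enumerate}
The strict inequality in \textup{(iii)} also holds whenever $0<p<1$ and $q>p$.
\end{mainthm}

Thus, for given $q>1$, the commutative constant is valid for all $p\in[1,q)$ if and only if $q\ge2$. Part (ii) confirms Ricard's suggestion with the optimal absolute constant. The new range in (i) is $p<q<2p$, apart from the curve mentioned above.

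The examples for (iii) are $2\times2$ matrices, and they show that \eqref{jocic} is false for every $1<\alpha<2$. The following substitute holds for all powers.

\begin{mainthm}\label{B}
Let $0<\theta<1$ and $r=\max\{1,\theta+\frac12\}$. Let $\tau$ be a finite normal faithful trace on $\M$, and let $x,y\in\M$. For every convex nondecreasing $h:[0,\infty)\to\R$,
\begin{equation}\label{maj}
\tau\, h\Big(\Big|\frac{x\sg\theta-y\sg\theta}2\Big|^{r/\theta}\Big)\le\tau\, h\Big(\Big|\frac{x-y}2\Big|^{r}\Big).
\end{equation}
Consequently, for matrices and every unitarily invariant norm,
\begin{equation}\label{ui}
|||\,|x\sg\theta-y\sg\theta|^{r/\theta}|||\le2^{r/\theta-r}\,|||\,|x-y|^r|||,
\end{equation}
and for all bounded operators on a Hilbert space,
\begin{equation}\label{op}
\|x\sg\theta-y\sg\theta\|\le2^{1-\theta}\|x-y\|^\theta .
\end{equation}
\end{mainthm}

Equality holds throughout when $y=-x$. For $\theta\le\frac12$, \eqref{ui} is Joci\'c's inequality. The new case is $\frac12<\theta<1$.

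\begin{mainthm}\label{C}
Let $1\le q<p<\infty$. If $q\le2\le p$ or $p\ge3q$, then $L(p,q)=p/q$. In all other cases $L(p,q)\le3$. The value $p/q$ is not always correct: for every $p_0\in[1,\infty)\setminus\{2\}$,
\[
\liminf_{(p,q)\to(p_0,p_0),\ p>q\ge1}L(p,q)>1 .
\]
\end{mainthm}

We do not determine the exact value of $H$ in the corner $\frac1{2p}+\frac1q>1$, nor that of $L$ outside the two stated ranges.

The main idea is as follows. We prove the case $\alpha=2$ of \eqref{jocic} in a linearized form, which is unaffected by adding a linear term to $t\sg2$. This gives a sharp inequality for the inverse $\varphi_\lambda$ of $t\sg2+2\lambda t$. For $\frac12<\theta<1$, the function $t\sg\theta$ is a positive superposition of the $\varphi_\lambda$. The inequalities for different $\lambda$ are nonlinear and cannot simply be added. We combine them without loss by testing each one against its own convex function $\Psi_\lambda$.

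\section{Preliminaries}\label{prelim}

\begin{lemma}\label{red}
Let $1\le p,q<\infty$. Suppose that \eqref{H}, or \eqref{L}, holds with a constant $C$ whenever $\M$ has a finite trace and $x,y\in\M$ are selfadjoint, invertible and of finite spectrum. Then it holds with the same $C$ in general.
\end{lemma}

\begin{proof}
These are the reductions of \cite{R1}; we check that they preserve the constant. Invertibility is removed by replacing the eigenvalue $0$ by $\varepsilon\to0$.

Let $\M$ be semifinite and $x,y\in L_p(\M)$ selfadjoint. Choose real simple Borel functions $\chi_n$, each vanishing near $0$, with $|\chi_n(t)|\le|t|$ and $\chi_n(t)\to t$. Then $\chi_n(x)$ and $\chi_n(y)$ lie in a common corner of finite trace. By dominated convergence, $\chi_n(x)\to x$ in $L_p$ and $M_{p,q}(\chi_n(x))\to M_{p,q}(x)$ in $L_q$, and likewise for $y$. So the inequality holds for $x,y$.

For elements that are not selfadjoint, use
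\begin{equation}\label{dil}
\tilde x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad (\tilde x)\sg\alpha=\widetilde{x\sg\alpha}.
\end{equation}
Passing to $\tilde x,\tilde y$ multiplies both sides of \eqref{H} and of \eqref{L} by $2^{1/q}$.

Finally, let $\M$ be arbitrary and $x,y\in L_p(\M)$. By Haagerup's reduction \cite{HJX}, in the form given in \cite[Section 3]{R1}, there are semifinite algebras $\mathcal R_n$ and $x_n,y_n\in L_p(\mathcal R_n)$ such that
\[
\|x_n\|_p,\quad\|y_n\|_p,\quad\|x_n-y_n\|_p,\quad\|M_{p,q}(x_n)-M_{p,q}(y_n)\|_q
\]
converge to the corresponding quantities for $x,y$.
\end{proof}

From now on $\tau$ is a finite normal faithful trace on $\M$. Let $a,b\in\M$ be selfadjoint and let $u\in\M$. Left multiplication by $a$ and right multiplication by $b$ are commuting selfadjoint operators on $L_2(\M)$. Their joint spectral measure at the vector $u$ is a positive measure $\nu$ on $\R^2$ with
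\begin{equation}\label{nu}
\tau\big(u^*F(a)\,u\,G(b)\big)=\int F(s)G(t)\,d\nu(s,t).
\end{equation}
Taking $u=1$ gives the usual \emph{Klein principle}: for finitely many real continuous functions $F_k,G_k$,
\begin{equation}\label{klein}
\sum_kF_k(s)G_k(t)\ge0\ \text{ on }\R^2\quad\Longrightarrow\quad\sum_k\tau\big(F_k(a)G_k(b)\big)\ge0 .
\end{equation}

\section{A trace inequality for the signed square}

In the next two lemmas, $g:\R\to\R$ is odd, continuous and nondecreasing.

\begin{lemma}\label{cheb}
Let $\delta,u,w\in\M$ be selfadjoint and put $\rho=\delta g(\delta)\ge0$. Then
\[
|\tau(g(\delta)\,u\,\delta\, w)|\le\tfrac12\tau\big((u^2+w^2)\rho\big).
\]
\end{lemma}

\begin{proof}
Put $S=\sgn\delta$, $P=|g(\delta)|^{1/2}$ and $Q=|\delta|^{1/2}$. Then $g(\delta)=PSP$ and $\delta=QSQ$, so
\[
|\tau(g(\delta)u\delta w)|=|\tau(S\,PuQ\,S\,QwP)|\le\tfrac12\big(\|PuQ\|_2^2+\|PwQ\|_2^2\big).
\]
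Let $\nu$ be as in \eqref{nu} with $a=b=\delta$. It is symmetric because $u=u^*$. Since $(|g(s)|-|g(t)|)(|s|-|t|)\ge0$,
\[
\|PuQ\|_2^2=\int|g(s)|\,|t|\,d\nu\le\int|g(s)|\,|s|\,d\nu=\tau(u^2\rho).
\]
The same holds for $w$.
\end{proof}

The next lemma is the linearized form of Joci\'c's inequality for $\alpha=2$.

\begin{lemma}\label{square}
Let $a,b\in\M$ be selfadjoint and $\delta=(a-b)/2$. Then
\[
\tau\Big(\Big(\frac{a\sg2-b\sg2}2-\delta\sg2\Big)g(\delta)\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $a_\pm,b_\pm\ge0$ be the positive and negative parts, and put $K=a_+b_--a_-b_+$. Since $a|b|-|a|b=2K$,
\begin{equation}\label{id}
\frac{a\sg2-b\sg2}2=|a|\delta+\delta|b|-K .
\end{equation}
For $t>0$ put $u_\pm(t)=a_\pm e^{-ta_\pm}$ and $w_\pm(t)=b_\pm e^{-tb_\pm}$. Their norms are bounded, and are at most $1/t$. We have
\[
u_+(a-b)w_-=-\frac d{dt}(u_+w_-),\qquad u_-(a-b)w_+=\frac d{dt}(u_-w_+).
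\]
Hence, with norm convergent integrals,
\[
K=2\int_0^\infty(u_+\delta w_-+u_-\delta w_+)\,dt,\qquad
\int_0^\infty u_\pm^2\,dt=\frac{a_\pm}2,\qquad\int_0^\infty w_\pm^2\,dt=\frac{b_\pm}2 .
\]
Put $\rho=\delta g(\delta)$. Lemma \ref{cheb} gives $|\tau(Kg(\delta))|\le\frac12\tau((|a|+|b|)\rho)$. By \eqref{id},
\[
\tau\Big(\frac{a\sg2-b\sg2}2\,g(\delta)\Big)\ge\frac12\tau\big((|a|+|b|)\rho\big).
\]
Finally, $\frac12(|a|+|b|)\ge\delta$ and $\frac12(|a|+|b|)\ge-\delta$. Pair the first inequality with $\rho1_{(0,\infty)}(\delta)\ge0$, pair the second with $\rho1_{(-\infty,0)}(\delta)\ge0$, and add. This gives
\[
\tfrac12\tau\big((|a|+|b|)\rho\big)\ge\tau(|\delta|\rho)=\tau\big(\delta\sg2g(\delta)\big).\qedhere
\]
\end{proof}

For $\lambda\ge0$ define two mutually inverse odd increasing functions,
\[
f_\lambda(t)=t\sg2+2\lambda t,\qquad\varphi_\lambda(t)=\sgn(t)\big(\sqrt{\lambda^2+|t|}-\lambda\big).
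\]

\begin{lemma}\label{family}
Let $x,y\in\M$ be selfadjoint, let $\lambda\ge0$, and put
\[
d=\frac{x-y}2,\qquad\delta_\lambda=\frac{\varphi_\lambda(x)-\varphi_\lambda(y)}2,\qquad z_\lambda=f_\lambda(\delta_\lambda).
\]
Then $\tau\Psi(z_\lambda)\le\tau\Psi(d)$ for every even convex $\Psi:\R\to\R$.
\end{lemma}

\begin{proof}
By mollification we may assume that $\Psi$ is $C^1$. Put $a=\varphi_\lambda(x)$ and $b=\varphi_\lambda(y)$. The linear terms cancel in
\[
d-z_\lambda=\frac{f_\lambda(a)-f_\lambda(b)}2-f_\lambda(\delta_\lambda)=\frac{a\sg2-b\sg2}2-\delta_\lambda\sg2 .
\]
Apply \eqref{klein} to $\Psi(s)-\Psi(t)\ge(s-t)\Psi'(t)$, and then Lemma \ref{square} with $g=\Psi'\circ f_\lambda$. We get
\[
\tau\Psi(d)-\tau\Psi(z_\lambda)\ge\tau\big((d-z_\lambda)\Psi'(z_\lambda)\big)\ge0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{B} and of Theorem \ref{A}(i)}

\begin{proof}[Proof of \eqref{maj}]
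The dilation \eqref{dil} doubles both sides of \eqref{maj}, so we may assume that $x,y$ are selfadjoint. Keep the notation of Lemma \ref{family} and put
\[
v=v_\theta(x,y)=\Big(\frac{x\sg\theta-y\sg\theta}2\Big)\sg{1/\theta}.
\]
We must show that $\tau h(|v|^r)\le\tau h(|d|^r)$.

\medskip\noindent\emph{The case $\frac12<\theta<1$.}
Here $r=\theta+\frac12$. Extend $h$ by the constant $h(0)$ to the negative axis, mollify, and subtract a constant. In this way we may assume that $h$ is $C^1$ and $h(0)=0$.

Since $|\varphi_\lambda(t)|\le\min\{|t|^{1/2},|t|/(2\lambda)\}$, the integral $\int_0^\infty\varphi_\lambda(t)\lambda^{2\theta-2}d\lambda$ converges. The substitution $\lambda=|t|^{1/2}\lambda'$ shows that it is a positive multiple of $t\sg\theta$. So there is a positive measure $dm(\lambda)=c\,\lambda^{2\theta-2}d\lambda$ on $(0,\infty)$ with
\begin{equation}\label{mix}
\int\varphi_\lambda(t)\,dm(\lambda)=t\sg\theta,\qquad\int\varphi_\lambda'(t)\,dm(\lambda)=\theta|t|^{\theta-1}\quad(t\ne0).
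\end{equation}
The second identity follows by differentiating the first, using $\varphi_\lambda'(t)=\frac12(\lambda^2+|t|)^{-1/2}$.

Define
\[
G(t)=t\sg{1/2}\,h'(|t|^r),\qquad\Psi_\lambda(t)=\int_0^t\varphi_\lambda'(s)G(s)\,ds\qquad(\lambda>0).
\]
The function $G$ is odd, continuous and nondecreasing. The functions $\Psi_\lambda$ have three properties.

First, $\Psi_\lambda$ is even and convex. Indeed, its derivative is odd, and for $t\ge0$
\[
\Psi_\lambda'(t)=\frac12\sqrt{\frac t{\lambda^2+t}}\;h'(t^r)
\]
is a product of nonnegative nondecreasing functions.

Second, by \eqref{mix} and Tonelli's theorem,
\begin{equation}\label{sum}
\int\Psi_\lambda(t)\,dm(\lambda)=\theta\int_0^{|t|}s^{\theta-1/2}h'(s^r)\,ds=\frac\theta r\,h(|t|^r).
\end{equation}

Third, for all real $s,t$,
\begin{equation}\label{young}
\Psi_\lambda(s)-\Psi_\lambda(t)-\big(\varphi_\lambda(s)-\varphi_\lambda(t)\big)G(t)=\int_t^s\varphi_\lambda'(u)\big(G(u)-G(t)\big)\,du\ge0 .
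\end{equation}

Apply the Klein principle to \eqref{young} and the pair $(z_\lambda,v)$. Since $\varphi_\lambda(z_\lambda)=\delta_\lambda$, this and Lemma \ref{family} give
\begin{equation}\label{key}
\tau\big((\delta_\lambda-\varphi_\lambda(v))\,G(v)\big)\le\tau\Psi_\lambda(z_\lambda)-\tau\Psi_\lambda(v)\le\tau\Psi_\lambda(d)-\tau\Psi_\lambda(v).
\end{equation}
Integrate the two outer terms against $m$. All integrals converge in norm, since on $[-R,R]$ we have $|\varphi_\lambda|\le\varphi_\lambda(R)$ and $0\le\Psi_\lambda\le\Psi_\lambda(R)$. By \eqref{mix} and the definition of $v$,
\[
\int\delta_\lambda\,dm(\lambda)=\frac{x\sg\theta-y\sg\theta}2=v\sg\theta=\int\varphi_\lambda(v)\,dm(\lambda).
\]
So the left side of \eqref{key} integrates to $0$. By \eqref{sum}, the right side integrates to $\frac\theta r\big(\tau h(|d|^r)-\tau h(|v|^r)\big)$. This proves \eqref{maj}.

\medskip\noindent\emph{The case $\theta=\frac12$.}
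Here $r=1$ and $v=z_0$. Apply Lemma \ref{family} with $\Psi(t)=h(|t|)$.

\medskip\noindent\emph{The case $\theta<\frac12$.}
Again $r=1$. By induction on the integer $k$ with $2^{-k-1}\le\theta<2^{-k}$, we may assume the result for $2\theta$, whose exponent $r_1$ is less than $2$. Put $x_1=x\sg{1/2}$ and $y_1=y\sg{1/2}$. Then
\[
|v_\theta(x,y)|=|v_{2\theta}(x_1,y_1)|^2,\qquad|v_{1/2}(x,y)|=\Big|\frac{x_1-y_1}2\Big|^2 .
\]
Apply the result for $2\theta$ to $x_1,y_1$ and the convex nondecreasing function $s\mapsto h(s^{2/r_1})$, and then use the case $\theta=\frac12$. This gives
\[
\tau h(|v_\theta(x,y)|)\le\tau h(|v_{1/2}(x,y)|)\le\tau h(|d|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{ui} and \eqref{op}]
For matrices, \eqref{maj} with $h(s)=(s-c)_+$ for all $c\ge0$ is equivalent to weak majorization of the eigenvalues. So \eqref{ui} follows from Ky Fan's dominance theorem \cite[Chapters II and IV]{Bha}. Taking the operator norm gives \eqref{op} for matrices.

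For bounded operators we may assume by \eqref{dil} that $x,y$ are selfadjoint. Let $P_i$ be finite rank projections increasing to $1$. Continuous functional calculus is strongly continuous on bounded sets of selfadjoint operators. Hence $(P_ixP_i)\sg\theta-(P_iyP_i)\sg\theta$ tends strongly to $x\sg\theta-y\sg\theta$. Each of these differences has norm at most $2^{1-\theta}\|x-y\|^\theta$, so the limit does too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Put $\theta=p/q$. The hypotheses say that $p\ge1$ and $p\ge\theta+\frac12$, that is, $p\ge r$. Taking $h(s)=s^{p/r}$ in \eqref{maj} gives
\begin{equation}\label{half}
\Big\|\frac{M_{p,q}(x)-M_{p,q}(y)}2\Big\|_q^q\le\Big\|\frac{x-y}2\Big\|_p^p .
\end{equation}
This is \eqref{H} with constant $2^{1-p/q}$. Lemma \ref{red} and \eqref{lower} finish the proof.
\end{proof}

\section{The remaining H\"older exponents}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
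We first show by a resolvent estimate that $H(p,q)\le1/\theta$, where $\theta=p/q$. Let $x,y\in\M$ be selfadjoint. For real $t$,
\[
t\sg\theta=c_\theta\int_0^\infty s^\theta\re\frac1{t+is}\,ds,\qquad c_\theta=\frac2\pi\cos\frac{\pi\theta}2\le1-\theta .
\]
Hence $x\sg\theta-y\sg\theta=c_\theta\int_0^\infty s^\theta\re R(s)\,ds$, where
\[
R(s)=(x+is)^{-1}-(y+is)^{-1}=(x+is)^{-1}(y-x)(y+is)^{-1}.
\]
Since $|(t+is)^{-1}+\frac i{2s}|=\frac1{2s}$ for real $t$, we have $\|R(s)\|\le1/s$. Write $\mu_t$ for the generalized singular numbers \cite{FK}. Then
\[
\mu_t(R(s))\le\min\{s^{-1},\ s^{-2}\mu_t(x-y)\}.
\]
For each $T>0$, the map $z\mapsto\int_0^T\mu_t(z)\,dt$ is a norm, invariant under taking adjoints. Also $\int_0^\infty s^\theta\min\{s^{-1},s^{-2}\mu\}\,ds=\mu^\theta/(\theta(1-\theta))$ for $\mu\ge0$. Therefore
\[
\int_0^T\mu_t\big(x\sg\theta-y\sg\theta\big)\,dt\le\frac1\theta\int_0^T\mu_t(x-y)^\theta\,dt\qquad(T>0).
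\]
The Hardy--Littlewood--P\'olya inequality gives $\|x\sg\theta-y\sg\theta\|_q\le\theta^{-1}\|x-y\|_p^\theta$. By Lemma \ref{red}, $H(p,q)\le q/p$.

For the second bound we may assume by (i) that $\frac1{2p}+\frac1q>1$. Then $p<\frac32$ and $q<2$. Put $q_0=\min\{q,\frac32\}$ and $\theta_0=p/q_0\in[\frac23,1)$. The function $\theta\mapsto\theta\,2^{1-\theta}$ increases on $(0,1]$, so
\[
H(p,q_0)\le\frac1{\theta_0}\le\frac32\,2^{-1/3}\,2^{1-\theta_0}\le\frac65\,2^{1-\theta_0}.
\]
If $q=q_0$ we are done. Otherwise write $M_{p,q}=M_{q_0,q}\circ M_{p,q_0}$ and apply (i) to $M_{q_0,q}$:
\[
H(p,q)\le2^{1-q_0/q}H(p,q_0)^{q_0/q}\le\tfrac65\,2^{1-p/q}.
\]

Finally, $H(p,q)\le q/p<2$ in this corner. Outside it, $H(p,q)=2^{1-p/q}$, whose supremum is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii) and of the assertion for $p<1$]
Let $0<p<q$, $\alpha=q/p$ and $0<\rho<1$. Put $J=\diag(1,-1)$ and
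\[
a=\begin{pmatrix}1&\varepsilon\\\varepsilon&-\rho\end{pmatrix},\qquad b=-JaJ,\qquad x=a\sg\alpha,\qquad y=b\sg\alpha=-JxJ .
\]
Then $(a-b)/2=\diag(1,-\rho)$, so the left side of \eqref{half} is $1+\rho^q$. Also $(x-y)/2$ is the diagonal part of $x$.

The eigenvalues of $a$ are $1+\eta$ and $-\rho-\eta$, where $\eta>0$ satisfies $\eta(1+\rho+\eta)=\varepsilon^2$. On these two points $t\sg\alpha$ agrees with an affine function of slope
\[
k=\frac{(1+\eta)^\alpha+(\rho+\eta)^\alpha}{1+\rho+2\eta}.
\]
Thus $x_{11}=(1+\eta)^\alpha-k\eta$ and $x_{22}=-(\rho+\eta)^\alpha+k\eta$. As $\varepsilon\to0$,
\[
\Big\|\frac{x-y}2\Big\|_p^p=1+\rho^q+pE\eta+o(\eta),\qquad
E=\alpha(1+\rho^{q-1})-(1+\rho^{q-\alpha})\frac{1+\rho^\alpha}{1+\rho}.
\]
If $E<0$ for some $\rho$, then \eqref{half} fails, and so $H(p,q)>2^{1-p/q}$. This happens in each of the stated cases.
\begin{itemize}
\item If $p=1<q<2$, then $\alpha=q$ and $E\to q-2<0$ as $\rho\to0$.
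\item If $p<1$, then $q-\alpha<\min\{0,q-1\}$, so $E\to-\infty$ as $\rho\to0$.
\item If $1\le p\le\frac54$, fix $\rho=2^{-8}$ and regard $E$ as a function of $\alpha$, with $q=\alpha p$. It vanishes at $\alpha=1$. Put $\sigma=\rho^{p-1}\ge\frac14$. The derivative at $\alpha=1$ is
\[
1+\sigma-\frac{\log(1/\rho)}{1+\rho}(\sigma-\rho)\le1+\sigma-\frac{11}2\Big(\sigma-\frac1{256}\Big)<0 .
\]
\end{itemize}
In the last case, therefore, $E<0$ for all $\alpha>1$ close enough to $1$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Put $\alpha=p/q$ and $\beta=\alpha-1$. For the upper bounds, Lemma \ref{red} and homogeneity let us assume that $\|x\|_p,\|y\|_p\le1$, and that $x=\sum_is_ie_i$ and $y=\sum_jt_je'_j$ are finite spectral decompositions with $s_i,t_j\in\R\setminus\{0\}$. For a function $k$ of two variables put
\[
T_k(z)=\sum_{i,j}k(s_i,t_j)\,e_ize'_j .
\]
Then $x\sg\alpha-y\sg\alpha=T_\psi(x-y)$, where
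\[
\psi(s,t)=\frac{s\sg\alpha-t\sg\alpha}{s-t}=\alpha\int_0^1|us+(1-u)t|^\beta\,du .
\]
So it suffices to bound the norm of $T_\psi:L_p\to L_q$. The lower bound $p/q$ is \eqref{lower}.

\subsection*{The case $q\le2\le p$}
We factor through $L_2$, using the left--right interpolation argument of Xu and Zhang \cite[Section 2]{XZ}. Put $w(s,t)=(|s|^p+|t|^p)/2$. The elements $e_ize'_j$ are orthogonal in $L_2$, so
\[
\|T_{w^{1/2}}(z)\|_2^2=\tfrac12\tau(|x|^pzz^*)+\tfrac12\tau(|y|^pz^*z)\le\|z\|_\infty^2 .
\]
Moreover $T_{w^{i\xi}}$ is unitary on $L_2$ for real $\xi$. Stein interpolation for the family $T_{w^{\zeta/2}}$, $0\le\re\zeta\le1$, shows that
\[
T_{w^{1/2-1/\ell}}:L_\ell\to L_2
\]
is a contraction for $2\le\ell\le\infty$. Taking for $\ell$ the conjugate exponent of $q$ and dualizing, we see that $T_{w^{1/q-1/2}}:L_2\to L_q$ is a contraction too.

Since $0<\beta<p$, Jensen's inequality and the convexity of $|\cdot|^p$ give
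\[
0\le\psi\le\alpha\,w^{\beta/p}=\alpha\,w^{1/q-1/p}.
\]
Hence $T_\psi=T_{w^{1/q-1/2}}\,T_k\,T_{w^{1/2-1/p}}$ with $|k|\le\alpha$. The middle factor has norm at most $\alpha$ on $L_2$, so $\|T_\psi\|_{p\to q}\le\alpha$.

\subsection*{The bound $\max\{3,p/q\}$}
We use the standard method of positive definite functions; see \cite{HK}. For $c\ge0$ put $S_c(\omega)=\sinh(c\omega)/\sinh\omega$. With $\omega=\log|s/t|$,
\begin{equation}\label{psi}
\psi(s,t)=|st|^{\beta/2}\big(S_{1+\beta/2}(\omega)+\sgn(st)\,S_{\beta/2}(\omega)\big).
\end{equation}
Indeed, the bracket equals $\sinh(\alpha\omega/2)/\sinh(\omega/2)$ if $st>0$, and $\cosh(\alpha\omega/2)/\cosh(\omega/2)$ if $st<0$.

If $|\re\zeta|\le\beta/2$, the symbol $|st|^{\beta/2}e^{\zeta\omega}$ gives the map
\[
z\mapsto|x|^{\beta/2+\zeta}\,z\,|y|^{\beta/2-\zeta}.
\]
This is a contraction from $L_p$ to $L_q$ by H\"older's inequality, since $1/q=(1+\beta)/p$. An extra factor $\sgn(st)$ only multiplies by unitaries on both sides.

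We claim that
\begin{equation}\label{rep}
S_c(\omega)=\int e^{\zeta\omega}\,d\kappa_c(\zeta)
\end{equation}
for a positive measure $\kappa_c$ of mass $c$, supported in $i\R$ if $c\le1$, and in $\{|\re\zeta|\le\max(1,c-1)\}$ in general. This is trivial for $c=0,1$. For $0<c<1$ it is the classical formula
\[
S_c(\omega)=\frac12\int_\R\frac{\sin\pi c}{\cosh\pi\xi+\cos\pi c}\,e^{i\xi\omega}\,d\xi .
\]
For $1<c\le2$ use $S_c(\omega)=2\cosh(c\omega/2)\,S_{c/2}(\omega)$. For $c>2$ use induction and $S_c(\omega)=2\cosh((c-1)\omega)+S_{c-2}(\omega)$. In each case the mass is $S_c(0)=c$.

If $\beta\ge2$, both $\kappa_{1+\beta/2}$ and $\kappa_{\beta/2}$ are supported in $\{|\re\zeta|\le\beta/2\}$. So \eqref{psi} gives
\[
\|T_\psi\|_{p\to q}\le(1+\beta/2)+\beta/2=\alpha .
\]
If $\beta<2$, substitute $S_{1+\beta/2}(\omega)=2\cosh(\beta\omega/2)-S_{1-\beta/2}(\omega)$ in \eqref{psi}. Then \eqref{rep} gives
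\[
\|T_\psi\|_{p\to q}\le2+(1-\beta/2)+\beta/2=3 .
\]

\subsection*{Failure near the diagonal}
The function $t\sg\alpha$ is $C^1$. By the Daleckii--Krein formula \cite[Theorem V.3.3]{Bha}, its derivative at $\diag(1,0)$ on selfadjoint $2\times2$ matrices is entrywise multiplication by $\left(\begin{smallmatrix}\alpha&1\\1&0\end{smallmatrix}\right)$. Put
\[
Z_t=\begin{pmatrix}1&\sqrt2\\\sqrt2&t\end{pmatrix}\qquad(t\in\R).
\]
Differentiating \eqref{L} at $\diag(1,0)$ in the direction $Z_t$ gives
\[
L(p,q)\ge\frac{\|Z_0+\diag(\beta,0)\|_q}{\|Z_t\|_p}.
\]
As $(p,q)\to(p_0,p_0)$, the right side tends to $\|Z_0\|_{p_0}/\|Z_t\|_{p_0}$. The matrix $Z_0$ has eigenvalues $2$ and $-1$, and the $(2,2)$ entries of the corresponding spectral projections are $\frac13$ and $\frac23$. Therefore
\[
\frac d{dt}\Big|_{t=0}\|Z_t\|_{p_0}^{p_0}=\frac{p_0}3\big(2^{p_0-1}-2\big),
\]
which is nonzero for $p_0\ne2$. So $\|Z_t\|_{p_0}<\|Z_0\|_{p_0}$ for some $t$, and the lower limit of $L(p,q)$ exceeds $1$. This completes the proof of Theorem \ref{C}. \qed

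\end{document}
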